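\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\begin{document}
\title{Current reversals in interacting Fermi gases under fast rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the counter-flowing persistent currents of a rapidly rotating two-dimensional Fermi gas survive interactions, finite temperature, and deformations of the trap. For a wide class of pair potentials of arbitrary strength, including the dipolar repulsion, the equilibrium current of a large cloud converges to the curl of the exact pseudo-magnetization of the uniform gas. For repulsive forces we find that a cloud containing $\nu$ Landau levels reverses its flow at least $2\nu-1$ times whenever $\Delta_\nu+k_BT<\hbar\Omega/8$. Here $\Omega$ is the rotation frequency and $\Delta_\nu/\nu$ is the first-order interaction energy per atom of $\nu$ filled levels. This condition does not depend on the size or the shape of the cloud. We make no mean-field or local-density approximation and assume no energy gap.
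\end{abstract}
\maketitle

Rotating atomic gases have become a practical route to quantum Hall physics. Condensates have been squeezed into the lowest Landau level~\cite{Fletcher}, and a pair of interacting fermions has been prepared in a Laughlin state~\cite{Lunt}. In a large Fermi gas, fast rotation produces a staircase density profile, with one step for each occupied Landau level~\cite{Ho}. Bencheikh, Medjedel, and Vignale~\cite{BMV} pointed out that this staircase carries persistent currents whose direction alternates between the plateaus and the steps. They found the effect by evaluating an exact series for the ideal gas in a parabolic trap at zero temperature. They also interpreted it, heuristically, as a de Haas--van Alphen oscillation of a local pseudo-magnetization. A similar pattern had been predicted for electrons by Geller and Vignale~\cite{GV94}, and it has since been imaged in graphene~\cite{Uri}.

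Much is now known about independent particles. There are gradient expansions for the current~\cite{Champel}, asymptotic density profiles at zero and finite temperature~\cite{Kulkarni}, currents of anisotropic droplets~\cite{Oblak}, and proofs that the current along a wall equals the magnetization~\cite{Macris}. For interacting particles, alternating currents were derived in Ref.~\cite{GV95} from current-density functional theory for slowly varying potentials, without control of the errors. The closest rigorous results are those of Fournais~\cite{Fournais} and of Lampart {\it et al.}~\cite{Lampart}. Fournais obtained the current of large atoms, for which mean-field theory becomes exact. Lampart {\it et al.} equated the edge current of lattice fermions to their magnetization, assuming a locality property of the Gibbs state that is known to hold at high temperature. Neither result applies to a cold gas with partly filled Landau levels, where even a weak interaction produces strong correlations.

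Here we treat that gas without approximations, in the limit of a large cloud. We first show that, at any temperature and coupling strength, the current in the rotating frame is
\begin{equation}\label{Main}
\vec j(\vec r)=\vec\nabla\times\left[M\big(\mu-V_{eff}(\vec r)\big)\,\hat z\right],\quad M=\frac{\partial P}{\partial B}\,.
\end{equation}
In this formula $V_{eff}$ is the sum of the trapping and centrifugal potentials, and $P(\mu,B)$ is the exact pressure of the uniform {\it interacting} gas in the pseudo-magnetic field $B=2M^*\Omega$, with $M^*$ the atomic mass. Although $P$ cannot be calculated, its oscillations can be bounded. We find in this way that a repulsive gas with $\nu$ Landau levels at its center retains all the $2\nu-1$ reversals of the ideal gas as long as
\begin{equation}\label{Criterion}
\Delta_\nu+k_BT<\frac{\hbar\Omega}{8}\,,
\end{equation}
where $\Delta_\nu$ is the elementary integral~(\ref{Delta}) of the pair potential. Precise statements follow the two derivations.

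The difficulty is that the Hall drift in a cloud of radius $L$ has a velocity of order $1/L$. Its kinetic energy is of order one, out of a total of order $L^2$, and is therefore invisible in the thermodynamic limit of the energy. We obtain the current instead from the balance between the Coriolis force and the internal stress, a use of the virial theorem that we borrow from Fournais~\cite{Fournais}. The stress of a uniform fluid is known on thermodynamic grounds to be $P-BM$~\cite{Cooper}. Our main task is to prove that the trapped, correlated gas has this stress locally.

We take fermions with $q$ internal states, set $\hbar=M^*=k_B=1$, and write the Hamiltonian in the rotating frame as
\begin{eqnarray}\label{Hamiltonian}
&&H=K+W+\sum_i U(\vec r_i/L)\,,\nonumber\\
&&K=\frac12\sum_i\vec\pi_i^{\,2}\,,\qquad W=\sum_{i<j}w(\vec r_{ij})\,.
\end{eqnarray}
Here $\vec\pi=\vec p-\vec\Omega\times\vec r$, so that $[\pi_1,\pi_2]=iB$, and $V_{eff}(\vec r)=U(\vec y)$ with $\vec y=\vec r/L$. The function $U\geq0$ is continuously differentiable and grows at least linearly at infinity. It need not have any symmetry. A parabolic trap of frequency $\omega_0$ has $U=y^2/2$ and $L=(\omega_0^2-\Omega^2)^{-1/2}$. Fast rotation thus means $L\to\infty$, and we take this limit at fixed $\Omega$, $\mu$, $w$ and $T\geq0$. An equilibrium state is any density matrix that minimizes $\langle H-\mu N\rangle-TS$, where $S$ is the entropy. We call the minimum $G_L$ and put $\mu_y=\mu-U(\vec y)$. Operators are understood as quadratic forms.

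The pair potential is even, independent of the internal state, and twice continuously differentiable for $\vec r\neq0$. Let $h_\alpha=(1+r)^{-2-\alpha}$ and $\bar w=|w|+h_\alpha$. We require, for some $0<\alpha\leq1$,
\begin{eqnarray}
&&w\geq-Ch_\alpha\,,\quad\mbox{and}\quad w\leq Ch_\alpha\ \mbox{ for }r\geq1\,,\label{Decay}\\
&&r|\nabla w|+r^2|\nabla\nabla w|\leq C\bar w\,,\label{Smooth}\\
&&K+W\geq cK-CN\,.\label{Stable}
\end{eqnarray}
Throughout, $c$ and $C$ are positive constants that are independent of the size of the system and locally uniform in $B>0$. The stability condition~(\ref{Stable}) is automatic for $w\geq0$. Dipolar, van der Waals, Gaussian and Yukawa repulsions of any strength qualify, and so does the Lennard-Jones potential.

We begin with some rough bounds. Let $T'=\max(T,1)$. For $a>0$, a potential $V$, and any state in a region $\Lambda$ with Dirichlet boundary conditions,
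\begin{equation}\label{Ideal}
\Big\langle aK+\sum_iV(\vec r_i)\Big\rangle-TS\geq-\frac{qT'^2}{2\pi a}\int_\Lambda e^{-V/T'}d\vec r\,.
\end{equation}
This is the grand potential of the ideal gas at temperature $T'$, estimated by $\ln(1+x)\leq x$ and by the Golden--Thompson and diamagnetic inequalities~\cite{Simon}. Next, divide the plane into unit squares containing $n_k$ atoms. In each square the vector potential is bounded in a suitable gauge, so the $l$-th Neumann eigenvalue of $\vec\pi^{\,2}/2$ is at least $cl-C$. The Pauli principle then gives $\sum_kn_k^2\leq C(K+N)$. Since $h_\gamma$ is summable over the squares for each $\gamma>0$,
\begin{equation}\label{Pairs}
\sum_{i<j}h_\gamma(r_{ij})\leq C_\gamma(K+N)\,.
\end{equation}

Define ${\cal E}=K+N+\sum_{i<j}\bar w(\vec r_{ij})$. Because $\bar w\leq w+Ch_\alpha$, Eqs.~(\ref{Stable}) and~(\ref{Pairs}) imply $K+W\geq c{\cal E}-CN$. The empty state shows that $G_L\leq0$. Keeping half of $c{\cal E}$ and applying Eq.~(\ref{Ideal}) to the rest, we find in equilibrium
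\begin{equation}\label{Apriori}
\langle{\cal E}\rangle\leq CL^2\,.
\end{equation}
The same argument applies to a box $\Lambda$ with $U=0$. It gives $\langle{\cal E}\rangle\leq C|\Lambda|$, locally uniformly in $\mu$, and $0\leq P_\Lambda\leq Ce^{\mu/T'}$ for all $\mu$, where $-|\Lambda|P_\Lambda$ is the grand potential. Finally, Eq.~(\ref{Pairs}), together with $\min(1,x)\leq x^{\alpha/2}$ and $r^{\alpha/2}\bar w\leq\bar w+Ch_{\alpha/2}$, yields
\begin{equation}\label{Tail}
\sum_{i<j}\bar w(\vec r_{ij})\min(1,r_{ij}/b)\leq Cb^{-\alpha/2}{\cal E}\,.
\end{equation}

The thermodynamic limit follows from the standard corridor construction~\cite{Ruelle}. Place copies of a dilated parallelogram $b\Lambda$ on a lattice, separated by corridors of width $b^\gamma$ with $2/(2+\alpha)<\gamma<1$. The cells are equivalent under magnetic translations. In the product of their equilibrium states each cell holds $O(b^2)$ atoms on average. Its interaction with all the other cells is then at most $Cb^{4-\gamma(2+\alpha)}=o(b^2)$. Using this trial state in a much larger parallelogram $b'\Lambda'$ gives $\liminf P_{b'\Lambda'}\geq\limsup P_{b\Lambda}$. Hence the limit $P(\mu,B)$ exists and is the same for all parallelograms. We may also fill a disk $y<Y$ of the trap with square cells, assigning to each the smallest value of $\mu_y$ within it. Sending $L$, $b$ and $Y$ to infinity, in this order, gives
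\begin{equation}\label{Upper}
\limsup_{L\to\infty}\frac{G_L}{L^2}\leq-\int P(\mu_y,B)\,d\vec y\,.
\end{equation}

To probe the stress, we deform the uniform gas by a real $2\times2$ matrix $F=1+s$ with $|s|\leq1/2$:
\begin{eqnarray}\label{Deformed}
H_F&=&\frac12\sum_i\big|(F^{-1})^{\sf T}\vec\pi_i\big|^2+\sum_{i<j}w(F\vec r_{ij})\nonumber\\
&=&K+W-s:\hat\sigma+O(|s|^2)\,{\cal E}\,,
\end{eqnarray}
where $s:\hat\sigma=\sum_{ab}s_{ab}\hat\sigma_{ab}$ and
\begin{equation}\label{Stress}
\hat\sigma_{ab}=\sum_i{\rm Re}\,\pi_{ia}\pi_{ib}-\sum_{i<j}\partial_aw(\vec r_{ij})\,r_{ij,b}\,.
\end{equation}
The remainder is controlled by Eq.~(\ref{Smooth}), which also gives $|\nabla\ln\bar w|\leq C/r$ and hence $\bar w(F\vec r)\leq C\bar w(\vec r)$. In the coordinates $F\vec r$, the operator $H_F$ describes the undeformed gas in a different parallelogram and in the field $B/\det F$. Its pressure is therefore
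\begin{equation}\label{PF}
P_F(\mu)=\det F\;P(\mu,B/\det F)\,.
\end{equation}

For a dilation $F=e^t$ we call this pressure $g(\mu,t)$. In a finite box, use the equilibrium state at $(\mu,t)$ as a trial state at $(\mu',t')$. By Eq.~(\ref{Deformed}), the pressure lies above an affine function that touches it at $(\mu,t)$, up to $C(t'-t)^2$. It follows that $g+Ct^2$ is locally convex in $(\mu,t)$, first in the box and then in the limit. In particular $P$ is continuous, and it has left and right derivatives $M_-(\mu)\leq M_+(\mu)$ with respect to $B$. They differ only at a first-order transition.

We now return to the trapped gas. Let $\rho_L$, $\sigma_L$ and $\tau_L$ be the spatial distributions of $\langle N\rangle$, $\langle\hat\sigma\rangle$ and $\langle{\cal E}\rangle$ in the variable $\vec y$, divided by $L^2$. Each pair term is shared equally between its two atoms. For example, with $\varphi_i=\varphi(\vec r_i/L)$,
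\begin{eqnarray}
&&\int\varphi\,d\sigma_{L,ab}=\frac1{L^2}\Big\langle\sum_i{\rm Re}\,\pi_{ia}\varphi_i\pi_{ib}\nonumber\\
&&\qquad\qquad-\sum_{i<j}\frac{\varphi_i+\varphi_j}{2}\,\partial_aw(\vec r_{ij})\,r_{ij,b}\Big\rangle\,.
\end{eqnarray}
We have $\rho_L+|\sigma_L|\leq C\tau_L$, and $\tau_L$ has bounded total weight by Eq.~(\ref{Apriori}). Every sequence $L\to\infty$ therefore has a subsequence along which these measures converge weakly to limits $\rho$, $\sigma$ and $\tau$.

To identify $\sigma$, we cut the gas into independent cells. Choose smooth functions $\chi_k(\vec r)$, translates of one another on a square grid of spacing $b$, with $\sum_k\chi_k^2=1$ and $|\nabla\chi_k|\leq C/\sqrt b$. Each $\chi_k$ is supported in a square $Q_k$ of side $b+\sqrt b$ and equals $1$ on the concentric square of side $b-\sqrt b$. Applied to every atom, the map $\psi\mapsto(\chi_k\psi)_k$ is an isometry from the Fock space of the plane into the product of the Fock spaces of the cells~\cite{Lewin}. It turns our equilibrium state into a state of the cells with the same entropy.

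Fix a number $\eta$, a matrix $F=1+s$, and a square $D$ in the $\vec y$ plane whose boundary carries no weight of $\tau$. Put $(F_k,\eta_k)=(F,\eta)$ if the center of $Q_k$ lies in $LD$, and $(F_k,\eta_k)=(1,0)$ otherwise. Give cell $k$ the Hamiltonian $H_{F_k}$ and the chemical potential $\mu_k=\eta_k+\max_{Q_k}\mu_y$. Different cells do not interact.

Let us evaluate the energy of the cells in the transplanted state. Since $\vec\pi\chi_k=\chi_k\vec\pi-i\vec\nabla\chi_k$, the kinetic energy density of $H_{F_k}$ enters with the weight $\chi_k^2$, up to a total error $Cb^{-1/2}\langle{\cal E}\rangle$. The term $w(F_k\vec r_{ij})$ enters with the weight $\chi_k^2(\vec r_i)\chi_k^2(\vec r_j)$. Replacing this weight by the larger one $[\chi_k^2(\vec r_i)+\chi_k^2(\vec r_j)]/2$ changes the energy by at most
\begin{equation}
C\Big\langle\sum_{i<j}\bar w(\vec r_{ij})\Big[1-\sum_k\chi_k^2(\vec r_i)\chi_k^2(\vec r_j)\Big]\Big\rangle\,.
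\end{equation}
The square bracket vanishes if both atoms lie in the same inner square. Its average over translations of the grid is thus at most $C\min[1,(\sqrt b+r_{ij})/b]$. By Eq.~(\ref{Tail}), some translation makes the error at most $Cb^{-\alpha/2}\langle{\cal E}\rangle$, and we choose that one. We now expand in $s$ as in Eq.~(\ref{Deformed}) and apply the variational principle to the cells:
\begin{eqnarray}\label{Cells}
&&-\frac1{L^2}\sum_k|Q_k|P_{F_k,Q_k}(\mu_k)\leq\frac{G_L}{L^2}+Cb^{-\alpha/2}\nonumber\\
&&\qquad-\int\theta_L\left[\eta\,d\rho_L+s:d\sigma_L-C|s|^2d\tau_L\right].
\end{eqnarray}
Here $\theta_L$ is the sum of $\chi_k^2$ over the cells centered in $LD$. It equals the indicator function of $D$ except within $O(b/L)$ of the boundary.

The left side of Eq.~(\ref{Cells}) is a Riemann sum, dominated by $Ce^{-U/T'}$. Letting $L\to\infty$ and then $b\to\infty$, and using Eq.~(\ref{Upper}), we obtain
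\begin{eqnarray}\label{Integrated}
&&\int_D\left[P_F(\mu_y+\eta)-P(\mu_y)\right]d\vec y\nonumber\\
&&\qquad\geq\eta\,\rho(D)+s:\sigma(D)-C|s|^2\tau(D)\,.
\end{eqnarray}
Every open set is a disjoint union of half-open squares from a dyadic grid whose lines carry no weight. By regularity of the measures, Eq.~(\ref{Integrated}) then holds for all bounded Borel sets. On a set of zero area its left side vanishes, and small $\eta$ and $s$ of either sign show that $\rho$ and $\sigma$ vanish there too. They are therefore ordinary functions, and for almost every $\vec y$
\begin{equation}\label{Local}
P_F(\mu_y+\eta)\geq P(\mu_y)+\eta\rho(\vec y)+s:\sigma(\vec y)-C|s|^2\tau(\vec y)\,,
\end{equation}
where $\tau(\vec y)$ is the density of the absolutely continuous part of $\tau$. The inequality holds first for rational $\eta$ and $s$, and then for all values by continuity.

Equation~(\ref{Local}) determines the stress. Take $\eta=0$ and $F=\exp(ts_0)$ with $s_0$ traceless. Then $P_F=P$ by Eq.~(\ref{PF}), so $ts_0:\sigma\leq O(t^2)$ for both signs of $t$. Hence $s_0:\sigma=0$ and the stress is isotropic, $\sigma_{ab}=\Pi(\vec y)\delta_{ab}$, even if the gas crystallizes. Taking $s=0$ shows that $\rho=\partial P/\partial\mu$ wherever this derivative exists. Taking $F=e^t$ with $t\to0^\pm$ gives
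\begin{equation}\label{Bracket}
M_-(\mu_y)\leq m(\vec y)\equiv\frac{P(\mu_y)-\Pi(\vec y)}{B}\leq M_+(\mu_y)\,.
\end{equation}

The current now follows from the balance of forces. Let $\vec v(\vec y)$ be smooth with compact support, put $\vec u(\vec r)=L\vec v(\vec r/L)$, and define $X=\frac12\sum_i(\vec u_i\cdot\vec\pi_i+\vec\pi_i\cdot\vec u_i)$. The unitary $e^{-itX}$ moves the atoms along the flow of $\vec u$ and multiplies the wave function by a smooth phase. It changes $\vec r_{ij}$ by $O(t)r_{ij}$, and it maps $\vec\pi$ to an affine function of $\vec\pi$ with smooth bounded coefficients. By Eqs.~(\ref{Smooth}) and~(\ref{Apriori}), the energy of the transformed equilibrium state is differentiable in $t$. Since $N$ and $S$ are unchanged, this energy is minimal at $t=0$. Its derivative $\langle i[H,X]\rangle$ must vanish, which gives
\begin{widetext}
\begin{equation}\label{Force}
B\int\vec u\cdot(\vec j\times\hat z)\,d\vec r
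=\Big\langle\sum_i\Big[\vec u\cdot\vec\nabla V_{eff}+\frac14\nabla^2(\vec\nabla\cdot\vec u)-\sum_{ab}{\rm Re}\,\pi_a(\partial_bu_a)\pi_b\Big]_i
+\sum_{i<j}(\vec u_i-\vec u_j)\cdot\vec\nabla w(\vec r_{ij})\Big\rangle\,,
\end{equation}
\end{widetext}
where $\vec j(\vec r)={\rm Re}\langle\sum_i\delta(\vec r-\vec r_i)\vec\pi_i\rangle$.

Divide this identity by $L^2$. The second term on the right is then $O(L^{-2})$. In the last term we replace $\vec u_i-\vec u_j$ by the mean of $(\vec r_{ij}\cdot\vec\nabla)\vec u$ at the two atoms. The difference is at most $Cr_{ij}\min(1,r_{ij}/L)$, and by Eq.~(\ref{Tail}) it contributes $O(L^{-\alpha/2})$. The scaled current $\vec j_L(\vec y)=L\vec j(L\vec y)$ therefore satisfies
\begin{equation}\label{ForceLimit}
B\!\int\!\vec v\cdot(\vec j_L\times\hat z)\,d\vec y\to\int\!\big[\rho\,\vec v\cdot\vec\nabla U-\Pi\,\vec\nabla\cdot\vec v\big]d\vec y\,.
\end{equation}
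The convex function $P(\mu)$ has at most countably many kinks, and $\vec\nabla U=0$ almost everywhere on each level set of $U$. Thus $\rho\vec\nabla U=-\vec\nabla P(\mu_y)$ almost everywhere, and the right side of Eq.~(\ref{ForceLimit}) equals $B\int m\,\vec\nabla\cdot\vec v\,d\vec y$. This proves our first result:

{\it Under conditions~(\ref{Decay})--(\ref{Stable}), for any $\mu$, $\Omega>0$ and $T\geq0$, every sequence of equilibrium states with $L\to\infty$ has a subsequence along which
\begin{equation}\label{Result}
L\,\vec j(L\vec y)\to\vec\nabla\times\left[m(\vec y)\,\hat z\right]
\end{equation}
in the sense of distributions, with $M_-(\mu_y)\leq m\leq M_+(\mu_y)$ almost everywhere.}

The two bounds on $m$ generically coincide. The integral of $g$ over a bounded interval of $\mu$ is convex in $t$ up to a quadratic term, so its derivative has at most countably many jumps. For all $\Omega$ outside a countable set we therefore have $M_-=M_+$ for almost every $\mu$. If also $\vec\nabla U\neq0$ almost everywhere, then $m=M(\mu_y)$, no subsequence is needed, and Eq.~(\ref{Result}) is Eq.~(\ref{Main}). We refer to this as the generic case. The count of reversals, to which we now turn, does not require it.

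Suppose that the force is repulsive and satisfies
\begin{equation}\label{Repulsive}
0\leq-\vec r\cdot\vec\nabla w\leq12\,w\,.
\end{equation}
Examples are the dipolar repulsion $r^{-3}$, the van der Waals repulsion $r^{-6}$, and soft-core potentials such as $(r^2+r_0^2)^{-3}$. To shorten the formulas we choose $B=1$ and measure $P$, $\rho$, $\Pi$ and $m$ in units of $q/2\pi$. The density $\rho$ is then the filling factor.

For $F=e^{-z/2}$ and $z\geq-1/6$, Eq.~(\ref{Repulsive}) and $e^x\geq1+x$ imply
\begin{equation}\label{Comparison}
H_F\geq(1+z)K+[1+6\min(z,0)]W\geq(1+z)K\,.
\end{equation}
Let $f(\eta,z)$ be the pressure of the middle operator at chemical potential $\mu_y+\eta$. It is jointly convex on each side of $z=0$, and $f(0,0)=P$. Equation~(\ref{Local}) at $(\lambda\eta,\lambda z)$, with small $\lambda>0$, gives
\[
\lambda(\eta\rho-z\Pi)-O(\lambda^2)\leq f(\lambda\eta,\lambda z)-P\leq\lambda[f(\eta,z)-P]\,.
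\]
We divide by $\lambda$, let $\lambda\to0$, and bound $f$ by the pressure of the ideal gas $(1+z)K$. For all $\eta$ and all $z\geq-1/6$ this yields
\begin{equation}\label{Master}
P+\eta\rho-z\Pi\leq T\sum_{k=0}^\infty\ln\left[1+e^{(\mu_y+\eta-E_k)/T}\right],
\end{equation}
where $E_k=(1+z)(k+\frac12)$. At $T=0$ the right side is understood as a limit.

We also need a lower bound on $P$. Let $\Gamma_n$ project on the lowest $n$ Landau levels, and let $0\leq\chi\leq1$ be a smooth cutoff equal to $1$ except within unit distance of the walls of a large box. As a trial state take the quasi-free state with one-body density matrix $\chi\Gamma_n\chi$. Its entropy is nonnegative, its pair density is at most that of the filled levels, and the cutoff costs only a perimeter term. Hence
\begin{equation}\label{Lower}
P(\mu_y)\geq n\mu_y-\frac{n^2}2-\Delta_n\,,
\end{equation}
where, with $B=2\Omega$ restored,
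\begin{equation}\label{Delta}
\Delta_n=\frac{\Omega}{2\pi}\int w(\vec r)\left\{qn^2-\left[L^1_{n-1}(\Omega r^2)\right]^2e^{-\Omega r^2}\right\}d\vec r
\end{equation}
and $L^1_{n-1}$ is a generalized Laguerre polynomial. Adding orbitals can only increase the pair density, so $\Delta_n\leq\Delta_\nu$ for $n\leq\nu$.

Now assume that $\epsilon\equiv\Delta_\nu+T<1/16$, which is Eq.~(\ref{Criterion}) in the present units. Let $1\leq n\leq\nu$ and $\eta=0$, and choose $-1/6\leq z\leq1$ such that $E_{n-1}\leq\mu_y\leq E_n$. The right side of Eq.~(\ref{Master}) is then
\[
n\mu_y-(1+z)\frac{n^2}2+T\sum_k\ln\left(1+e^{-|\mu_y-E_k|/T}\right).
\]
The last sum is less than $1$. Indeed, the nearest level contributes at most $\ln2$, and the others contribute less than $0.01$ because their spacing is at least $5/6$ and $T<1/16$. The left side of Eq.~(\ref{Master}) is $(1-z)P+zm$. Inserting Eq.~(\ref{Lower}), we find
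\begin{equation}\label{Sawtooth}
z\left[m+\Delta_\nu-n(\mu_y-n)\right]\leq\epsilon\,.
\end{equation}
At $\mu_y=n-\frac14$ we may take $z=1/(4n-2)$, and at $\mu_y=n+\frac14$ we may take $z=-1/(4n+2)$. The two choices give
\begin{equation}\label{Oscillation}
\pm\left(m+\Delta_\nu+2\epsilon\right)\geq\frac n4(1-16\epsilon)\quad\mbox{at }\mu_y=n\pm\frac14\,.
\end{equation}
The right sides of Eqs.~(\ref{Master}) and~(\ref{Lower}) are continuous in $\mu_y$. These bounds therefore hold, with an arbitrarily small loss, at almost every point where $\mu_y$ is close enough to $n\pm\frac14$. Equation~(\ref{Master}) with $z=\pm1/6$ also shows that $m\to0$ as $y\to\infty$.

The pseudo-magnetization is thus forced to oscillate. If $\mu-U(0)>\nu+\frac14$, follow any ray from the origin. Let $y_{2n}$ and $y_{2n-1}$ be the first radii at which $\mu_y$ falls to $n+\frac14$ and $n-\frac14$, and let $y_0$ be a very large radius. We average the azimuthal current $j_\phi$ over a narrow wedge around the ray, with a smooth nonnegative weight. We then integrate it over $r$ with a smooth cutoff that is supported in $Ly_k<r<Ly_{k-1}$ and equals $1$ except near the ends. Call the resulting current $I_k$. By Eq.~(\ref{Result}) we have $Lj_\phi\to-\partial m/\partial y$. Every limit point of $I_k$ is therefore an average of $m$ near $y_k$ minus an average near $y_{k-1}$. Equation~(\ref{Oscillation}) now gives our second result, which we state in ordinary units:

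{\it Let $w$ satisfy conditions~(\ref{Decay}), (\ref{Smooth}) and~(\ref{Repulsive}), let $\mu-U(0)>(2\nu+\frac12)\hbar\Omega$, and let Eq.~(\ref{Criterion}) hold. Then, for $k=1,\dots,2\nu$,
\begin{equation}\label{Rings}
\liminf_{L\to\infty}\,(-1)^kI_k\geq\frac{kq\Omega}{4\pi}\left[1-\frac{8(\Delta_\nu+k_BT)}{\hbar\Omega}\right]-\delta\,,
\end{equation}
where $\delta$ is arbitrarily small if the wedge is narrow, the cutoffs are sharp and $y_0$ is large. In every sufficiently large cloud the wedge-averaged current therefore changes direction at least $2\nu-1$ times.}

For a rotationally symmetric state the angular average is superfluous, and the statement concerns $j_\phi(r)$ itself. The condition on $\mu$ can also be relaxed. With small $z$ of both signs, Eq.~(\ref{Sawtooth}) gives $m=n(\mu_y-n)+O(\epsilon)$ at any fixed $|\mu_y-n|<\frac12$. The same count then holds, for small enough $\epsilon$, as soon as $\mu-U(0)>(2\nu-1)\hbar\Omega$. For three levels, the case displayed in Ref.~\cite{BMV}, this gives five reversals.

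As an example, take polarized dipolar atoms, with $q=1$ and $w=\hbar^2r_d/(M^*r^3)$. In terms of $\ell=\sqrt{\hbar/M^*\Omega}$, the Gaussian integrals in Eq.~(\ref{Delta}) give
\begin{equation}
\Delta_{1,2,3}=\sqrt\pi\,\hbar\Omega\,\frac{r_d}{\ell}\times\left(1,\ \frac{23}4,\ \frac{1017}{64}\right).
\end{equation}
At $T=0$, one, three and five reversals are thus guaranteed for $r_d/\ell$ below $0.070$, $0.012$ and $0.0044$, respectively.

Our inequalities also show what becomes of the separate Hall and edge currents of Refs.~\cite{BMV,GV94}. We return to the reduced units and take $T=0$ and $\mu_y\leq\nu+\frac12$. Let $e_0(\rho)$ be the energy density of the ideal gas, which has slope $n+\frac12$ for $n<\rho<n+1$. Choose a chemical potential $\mu'$ at which the ideal pressure is $\mu'\rho-e_0(\rho)$, and set $\mu_y+\eta=(1+z)\mu'$ in Eq.~(\ref{Master}). This gives
\[
z\,[e_0(\rho)-\Pi]\leq\mu_y\rho-e_0(\rho)-P\leq\Delta_\nu\,.
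\]
The last step uses Eq.~(\ref{Lower}) and the fact that $\mu_y\rho-e_0(\rho)$ is at most the ideal pressure $\max_n(n\mu_y-n^2/2)$. Taking $z\to\infty$ and $z=-1/6$, we see that $R=\Pi-e_0(\rho)$ lies between $0$ and $6\Delta_\nu$. The limiting current is therefore
\begin{equation}\label{Split}
\hat z\times\left[\rho\,\vec\nabla U+\vec\nabla e_0(\rho)+\vec\nabla R\right],\quad0\leq R\leq6\Delta_\nu\,.
\end{equation}
The first two terms are the Hall and edge currents, now evaluated with the exact interacting density. However strongly the gas is correlated, the remainder carries at most $3q\Delta_\nu/\pi\hbar$ atoms per unit time across any cut.

Two features of the zero-temperature flow hold even at strong coupling. First, in the generic case, {\it every} density plateau carries exactly the Hall current $\rho\,\hat z\times\vec\nabla V_{eff}/(2M^*\Omega)$, whether its filling is integer or fractional. On a plateau $g(\mu,0)$ is affine over an interval of $\mu$. A supporting plane of $g+Ct^2$ at one interior point of that interval supports it at all of them. Thus $\Pi=\frac12\partial g/\partial t$ is constant, and only $\vec\nabla P=-\rho\vec\nabla U$ contributes to Eq.~(\ref{Result}). Second, under condition~(\ref{Repulsive}), the rim of the cloud always flows backward. For $\frac12<\mu_y<1$, the choice $\eta=0$ and $z=2\mu_y-1$ makes the right side of Eq.~(\ref{Master}) vanish, so that $m\leq-(1-z)P/z$. This is strictly negative, because a trial state with one atom per large cell shows that $P>0$. Since $m$ vanishes at infinity, it equals the net current that passes outside the point in question. In a round trap with increasing $U$, any plateau therefore forces a reversal, whatever the strength of the repulsion.

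These results confirm the de Haas--van Alphen picture proposed in Ref.~\cite{BMV} and extend it to the interacting gas. Where $P$ is smooth, Eq.~(\ref{Main}) for a round trap reads $j_\phi=(\partial\rho/\partial B)_\mu V_{eff}'(r)$. The St\v{r}eda derivative~\cite{Streda} thus multiplies the gradient of the potential, rather than the gradient of the density that appears in the heuristic formula of that reference. Our statements concern large clouds and currents averaged over a small but fixed fraction of their size. They give no rate of convergence, and they do not cover hard cores or strictly zero-range forces. Condition~(\ref{Criterion}) is sufficient, and we do not claim that it is necessary. Within this scope, the current circulating outside a given point equals the pseudo-magnetization of the uniform gas at the local chemical potential. A map of the flow in a single rotating cloud would therefore yield the magnetization curve of a correlated quantum Hall fluid.

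\end{document}
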